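\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}

\def\1{\mathbf{1}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\EE{\mathbb{E}}
\def\tr{\mathrm{tr}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[A short proof of asymmetric Doob inequalities]{A short proof of the asymmetric \\ Doob inequalities in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Hong, Junge and Parcet on asymmetric maximal inequalities for noncommutative martingales in continuous time. These include the Hardy space estimates for $1 \le p \le 2$ and the row/column decomposition $\E_t(x) = a u_t + v_t b$ in $L_p$ for $1<p<2$. The main observation is that the relevant maximal quasi-norms are determined by finite sets of times, because the factorization problem becomes convex after inverting one factor. No $L_p$-modules, ultrapowers of von Neumann algebras or continuous time atomic decompositions are needed. The discrete versions of the theorems are not assumed.
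\end{abstract}

\maketitle

\section*{{\bf Introduction}}

For noncommutative martingales, Doob's inequality is a factorization $\E_n(x) = a z_n b$ with contractions $z_n$ \cite{Ju}. It is called asymmetric when $a$ and $b$ have different integrability. For $x \in L_p$ and $p<2$ one cannot in general take either factor bounded \cite{DJ}. Hong, Junge and Parcet showed in \cite{HJP1} that this becomes possible after splitting $x$ into a row part and a column part. They also obtained asymmetric estimates on Hardy spaces down to $p=1$.

In \cite{HJP2} they extended these results to the continuous time Hardy spaces of Junge and Perrin \cite{JP}. Their proof builds conditional expectations from $L_p$-modules over an ultrapower, and then develops an atomic theory for new families of Hardy spaces. The later work that we know of, such as \cite{CRX,RWX,RWZ}, concerns discrete time. Here we prove both main theorems of \cite{HJP2} directly from the inequalities of Cuculescu, Doob, Stein and Burkholder--Gundy.

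Let $(\M,\tau)$ be a noncommutative probability space and $(\M_t)_{0 \le t \le 1}$ a filtration with $\M_1 = \M$ and conditional expectations $\E_t$. Let $\Sigma$ be the family of finite subsets of $[0,1]$ containing $0$ and $1$. Fix an ultrafilter $\U$ on $\Sigma$ containing $\{\sigma : \sigma \supset \pi\}$ for every $\pi \in \Sigma$. For $t \in \sigma$ write $t^-$ for its predecessor in $\sigma$ and $d_t = \E_t - \E_{t^-}$, with $\E_{0^-}=0$. Put
$$\|x\|_{H_p^c(\sigma)} = \Big\| \Big( \sum_{t \in \sigma} |d_t x|^2 \Big)^{\frac12} \Big\|_p \quad \mbox{and} \quad \|x\|_{\H_p^c} = \lim_{\sigma,\U} \|x\|_{H_p^c(\sigma)}.$$
For $1 \le p \le 2$, the completion of $\M$ in the second norm is $\H_p^c(\M)$, viewed inside $L_p(\M)$ as in \cite{JP}. The maximal quasi-norms of a family $(x_t)_{t \in I}$ are
\begin{align*}
\|(x_t)_{t \in I}\|_{L_p(\ell_\infty^\theta)} & = \inf \Big\{ \|\alpha\|_{\frac{p}{1-\theta}} \|\beta\|_{\frac{p}{\theta}} : x_t = \alpha z_t \beta, \ \|z_t\|_\infty \le 1 \mbox{ for } t \in I \Big\}, \\
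\|(x_t)_{t \in I}\|_{\Lambda_{p,\infty}(\ell_\infty^c)} & = \sup_{\lambda>0} \, \inf_e \Big\{ \lambda \tau(\1-e)^{\frac1p} : \|x_t e\|_\infty \le \lambda \mbox{ for } t \in I \Big\},
\end{align*}
where $e$ runs over the projections of $\M$. We write $\ell_\infty^c$ for $\theta=1$. All row spaces are obtained from column spaces by taking adjoints. The constants implicit in $\lesssim$ depend only on the exponents involved, including $\theta$.

\begin{TheoA}[\cite{HJP2}]
Let $1 \le p \le 2$ and $x \in \H_p^c(\M)$. Then
\begin{itemize}
\item[i)] $\|(\E_t x)_{t \in [0,1]}\|_{\Lambda_{p,\infty}(\ell_\infty^c)} \lesssim \|x\|_{\H_p^c}$.
\vskip3pt
\item[ii)] $\|(\E_t x)_{t \in [0,1]}\|_{L_p(\ell_\infty^\theta)} \lesssim \|x\|_{\H_p^c}$ whenever $1 - p/2 < \theta < 1$.
\end{itemize}
On $\H_p^r(\M)$, the first estimate holds with $\ell_\infty^r$ and the second for $0 < \theta < p/2$.
\end{TheoA}

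The module construction in \cite{HJP2} is there to avoid the identity
$$\|(x_t)_{t \in [0,1]}\|_{L_p(\ell_\infty^\theta)} = \sup_{\pi \in \Sigma} \|(x_t)_{t \in \pi}\|_{L_p(\ell_\infty^\theta)},$$
whose usual proof \cite[Proposition 2.1]{JX} requires a norm. We show in Lemma \ref{finite} that the identity holds for arbitrary families in the whole range needed. A factorization $x_t = \alpha z_t \beta$ with $\beta$ invertible amounts to $x_t D x_t^* \le \alpha \alpha^*$ for $D = |\beta|^{-2}$. This condition is linear in $D$ and passes to weak-$*$ limits. The idea is akin to Maurey's change of density \cite{Ma}, and it already reduces Theorem A to discrete time.

The second theorem involves spaces $\widehat{\H}_{pw}^c(\M) = \widehat{h}_{pw}^c(\M) + \widehat{h}_{pw}^{1_c}(\M)$ of weak limits of algebraic atoms. We recall their definition in Section \ref{secB}.

\begin{TheoB}[\cite{HJP2}]
Let $1<p<2$, $w>2$ and $s \ge 2$ satisfy $1/p = 1/w + 1/s$.
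\begin{itemize}
\item[i)] $L_p(\M) = \widehat{\H}_{pw}^r(\M) + \widehat{\H}_{pw}^c(\M)$ with equivalent norms.
\vskip3pt
\item[ii)] For $\dag = r,c$ we have $$\|(\E_t x)_{t \in [0,1]}\|_{L_p(\ell_\infty^\dag)} \lesssim \|x\|_{\widehat{\H}_{pw}^\dag}.$$ Hence each $x \in L_p(\M)$ splits as $x_r + x_c$ with $\E_t x_r = a u_t$ and $\E_t x_c = v_t b$, where $u_t, v_t$ are contractions and $\|a\|_p + \|b\|_p \lesssim \|x\|_p$.
\vskip3pt
\item[iii)] For $\dag = r,c$ we have $x_\dag \in \widehat{\H}_{pw}^\dag(\M) \subset \H_p^\dag(\M)$, with continuous inclusion.
\end{itemize}
\end{TheoB}

Here the difficulty in \cite{HJP2} is that the conditional and diagonal atomic norms behave in opposite ways when the partition is refined. We replace both by a single factorization norm, which increases with the partition by definition. It passes to weak limits and controls maximal functions and square functions at once. The atomic characterization \cite[Theorem 2.6]{HJP2} is then unnecessary, and we do not reprove it.

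What is new is this passage from finite partitions to continuous time. The estimates on a fixed partition adapt known arguments, which we credit where they occur and prove in full.

\section{{\bf Proof of Theorem A}}

Taking adjoints exchanges rows with columns and $\theta$ with $1-\theta$, so we only treat columns. For a row $a = (a_j)_{j \ge 1}$ and a column $b = (b_j)_{j \ge 1}$ we have $ab = \sum_j a_j b_j$, $|a^*|^2 = \sum_j a_j a_j^*$ and $|b|^2 = \sum_j b_j^* b_j$. Their $L_q$-norms are those of $|a^*|$ and $|b|$, and $\E_t$ acts on them entrywise. We compute with measurable operators, for which H\"older's inequality holds with all positive exponents \cite{FK}.

We use the following results for a finite filtration of a semifinite algebra $(\N,\tr)$, with trace preserving expectations $\EE_k$, the last of which is the identity. See also \cite{JX,Ra} for the semifinite formulations.
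\begin{itemize}
\item \emph{Cuculescu} \cite{Cu}. For $f \in L_1^+$ and $\mu>0$ there is a projection $e$ such that $e \EE_k(f) e \le \mu$ for all $k$ and $\tr(\1-e) \le \|f\|_1/\mu$.
\item \emph{Doob} \cite{Ju}. For $1<q\le\infty$ and $f \in L_q^+$ there is $g$ with $\EE_k f \le g$ for all $k$ and $\|g\|_q \lesssim \|f\|_q$. Dually, $\|\sum_k \EE_k f_k\|_q \lesssim \|\sum_k f_k\|_q$ for $f_k \ge 0$ and $1 \le q < \infty$.
\item \emph{Stein} \cite{PX}. For $1<q<\infty$, the map $(b_{kn})_{k,n} \mapsto (\EE_k b_{kn})_{k,n}$ has norm $\lesssim 1$ on $L_q$-columns and on $L_q$-rows.
\item \emph{Burkholder--Gundy} \cite{PX}. For $2 \le q < \infty$ we have $\|x\|_{H_q^c} \lesssim \|x\|_q$. For $1<q\le2$ we have $\|x\|_q \sim \inf \{ \|y\|_{H_q^c} + \|z\|_{H_q^c} : x = y + z^* \}$.
\end{itemize}
Recall also that $yy^* \le f$ implies $y = f^{1/2} z$ for a contraction $z$. Finally, a conditional expectation $\EE$ is $2$-positive. So if $y \in L_u$ and $z \in L_v$ are operators, or a row and a column, with $u,v \ge 2$, then
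\begin{equation} \label{CS}
\EE(yz) = \EE(yy^*)^{\frac12} \, \gamma \, \EE(z^*z)^{\frac12}
\end{equation}
for some contraction $\gamma$ in the range of $\EE$.

\subsection{Reduction to finitely many times}

The first part of the next lemma follows \cite[Section 1.1]{HJP2}. The second part is the main point.

\begin{lemma} \label{finite}
Let $1 \le p \le 2$ and $1-p/2 < \theta \le 1$. Every family $(x_t)$ in $L_p(\M)$ satisfies
\begin{itemize}
\item[i)] $\|(x_t)_{t \in [0,1]}\|_{\Lambda_{p,\infty}(\ell_\infty^c)} \le 3 \sup_{\pi \in \Sigma} \|(x_t)_{t \in \pi}\|_{\Lambda_{p,\infty}(\ell_\infty^c)}$,
\vskip3pt
\item[ii)] $\|(x_t)_{t \in [0,1]}\|_{L_p(\ell_\infty^\theta)} = \sup_{\pi \in \Sigma} \|(x_t)_{t \in \pi}\|_{L_p(\ell_\infty^\theta)}$.
\end{itemize}
\end{lemma}

\dem Let $(D_\pi)$ and $(G_\pi)$ be positive families, bounded in $\M$ and in some $L_q(\M)$ with $1<q\le\infty$ respectively. Let $D$ and $G$ be their weak-$*$ limits along $\U$. Then
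\begin{equation} \label{limit}
x_t D_\pi x_t^* \le G_\pi \ \ (t \in \pi \in \Sigma) \quad \Longrightarrow \quad x_t D x_t^* \le G \ \ (0 \le t \le 1).
\end{equation}
Indeed, fix $t$ and put $e_n = \chi_{[0,n]}(|x_t^*|)$. Since $e_n x_t$ is bounded and $\{\pi : t \in \pi\} \in \U$, we get $e_n x_t D x_t^* e_n \le e_n G e_n$. Now $e_n \to \1$ in measure, and \eqref{limit} follows.

In both parts we may assume by homogeneity that the supremum is less than $1$.

i) Given $\lambda>0$, choose projections $D_\pi$ with $\tau(\1-D_\pi) \le \lambda^{-p}$ and $x_t D_\pi x_t^* \le \lambda^2$ for $t \in \pi$. The projection $e = \chi_{[1/2,1]}(D)$ satisfies $e \le 2D$ and $\1-e \le 2(\1-D)$. Thus $\tau(\1-e) \le 2\lambda^{-p}$, and \eqref{limit} gives $\|x_t e\|_\infty \le \sqrt2 \lambda$ for all $t$.

ii) Only $\le$ needs proof. Put $u = p/(1-\theta) > 2$ and $v = p/\theta \ge 1$. Factorize $(x_t)_{t \in \pi}$ with outer factors satisfying $\|\alpha_\pi\|_u, \|\beta_\pi\|_v \le 1$. For fixed $\varepsilon>0$, \eqref{limit} applies to
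$$D_\pi = (\varepsilon + |\beta_\pi|)^{-2} \quad \mbox{and} \quad G_\pi = \alpha_\pi \alpha_\pi^*.$$
It gives $x_t D x_t^* \le G$ for all $t$, with $\|G\|_{u/2} \le 1$. To bound $D^{-1/2}$, let $\delta>0$, $h = (D+\delta)^{-1/2}$ and $1/m = 1/2 + 1/v$. By H\"older's inequality
$$\tau(h^v)^{\frac1m} = \|h^{1+\frac v2}\|_m \le \|h^{1+\frac v2} D_\pi^{\frac12}\|_2 \, \|D_\pi^{-\frac12}\|_v \le (1+\varepsilon) \, \tau(h^{v+2} D_\pi)^{\frac12}.$$
Along $\U$, the last trace tends to $\tau(h^{v+2} D) \le \tau(h^v)$. Therefore $\|h\|_v \le 1+\varepsilon$. Letting $\delta \to 0$, we see that $D$ is injective and $\|D^{-1/2}\|_v \le 1+\varepsilon$. Finally, $x_t D x_t^* \le G$ provides contractions $z_t$ with $x_t D^{1/2} = G^{1/2} z_t$. Hence $x_t = G^{1/2} z_t D^{-1/2}$, and the left hand side of ii) is at most $1+\varepsilon$. \fin

\subsection{A factorization norm}

Let $1 \le p \le 2$ and $1/p = 1/w + 1/s$, with $2 \le w < \infty$ and $2 \le s \le \infty$. For $x \in L_p(\M)$ and $\pi \in \Sigma$ define
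$$[x]_{w,\pi} = \inf \|a\|_w \|b\|_s \quad \mbox{and} \quad [x]_w = \sup_{\pi \in \Sigma} \, [x]_{w,\pi},$$
where the infimum runs over rows $a$, columns $b$ and times $t_j \in [0,1]$ such that
\begin{equation} \label{rep}
\E_t x = \sum_{j : \, t_j \le t} \E_t(a_j) b_j \quad \mbox{for all } t \in \pi.
\end{equation}

\begin{lemma} \label{closed}
Each $[\,\cdot\,]_{w,\pi}$ is a continuous norm on $L_p(\M)$ and dominates $\|\cdot\|_p$. If $x^\sigma \to x$ weakly in $L_p(\M)$ along $\U$, then $$[x]_w \le \lim_{\sigma,\U} \, [x^\sigma]_{w,\sigma}.$$
\end{lemma}

\dem Given two representations \eqref{rep}, scale each so that $\|a\|_w = \|b\|_s$ and concatenate them. Since $w,s \ge 2$, the squares of the row and column norms are subadditive under concatenation. This gives the triangle inequality. Taking $t=1$ gives $\|x\|_p \le [x]_{w,\pi}$. For $r \in \pi$, polar decomposition yields $d_r x = a_1 b_1$ with $a_1, b_1$ affiliated with $\M_r$ and $\|a_1\|_w \|b_1\|_s = \|d_r x\|_p$. This represents $d_r x$ with $t_1 = r$, so $[x]_{w,\pi} \le 2|\pi| \|x\|_p$. The closed balls of $[\,\cdot\,]_{w,\pi}$ are therefore weakly closed. It remains to note that $[\,\cdot\,]_{w,\pi} \le [\,\cdot\,]_{w,\sigma}$ for $\pi \subset \sigma$, by definition. \fin

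The proofs of i) and ii) below come from \cite[Section 1]{HJP1}.

\begin{lemma} \label{control}
The following estimates hold for $x \in L_p(\M)$.
\begin{itemize}
\item[i)] $\|(\E_t x)_{t \in [0,1]}\|_{\Lambda_{p,\infty}(\ell_\infty^c)} \lesssim [x]_2$.
\vskip3pt
\item[ii)] $\|(\E_t x)_{t \in [0,1]}\|_{L_p(\ell_\infty^\theta)} \lesssim [x]_w$ if $w=2$ and $1-p/2<\theta<1$, or if $w>2$ and $\theta=1$.
\vskip3pt
\item[iii)] $\sup_{\pi \in \Sigma} \|x\|_{H_p^c(\pi)} \lesssim [x]_w$.
\end{itemize}
\end{lemma}

\dem By Lemma \ref{finite} and homogeneity, it suffices to prove uniform bounds on a fixed $\pi$, given \eqref{rep} with $\|a\|_w, \|b\|_s \le 1$. Identify $\M$ with the corner $\M \otimes e_{00}$ of $\N = \M \bar\otimes \mathcal{B}(\ell_2)$, equipped with the tensor trace $\tr$. Put $t_0=0$ and
$$A = \sum_{j \ge 1} a_j \otimes e_{0j}, \qquad B = \sum_{j \ge 1} b_j \otimes e_{j0}.$$
Let $\EE_t$ apply $\E_t$ to all entries of a matrix and then delete the off-diagonal entries $(i,j)$ with $\max(t_i,t_j)>t$. These are the trace preserving expectations of an increasing filtration of $\N$, and \eqref{rep} reads
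$$\E_t x = \EE_t(A) B \qquad (t \in \pi).$$

i) Here $w=2$. Apply Cuculescu's inequality to $A^*A$ with $\mu = \lambda^p$. Since $|\EE_t A|^2 \le \EE_t(A^*A)$, we obtain $e \in \N$ with $\|\EE_t(A) e\|_\infty \le \lambda^{p/2}$ and $\tr(\1-e) \le \lambda^{-p}$. Let $f_1 \in \M$ be the kernel projection of the column $(\1-e)B$. The left and right supports of this column are equivalent, so $\tau(\1-f_1) \le \lambda^{-p}$. The projection $f_2 = \chi_{[0,\lambda^{p/s}]}(|b|)$ also satisfies $\tau(\1-f_2) \le \lambda^{-p}$. For $f = f_1 \wedge f_2$ we get $\tau(\1-f) \le 2\lambda^{-p}$ and
$$\|\E_t(x) f\|_\infty = \|\EE_t(A) e B f\|_\infty \le \lambda^{\frac p2} \lambda^{\frac ps} = \lambda.$$

ii) Put $u = p/(1-\theta)$ and $1/v = 1/w - 1/u$. In both cases $u,v>2$. Write $A = A_1 A_2$ with $\|A_1\|_u, \|A_2\|_v \le 1$. Doob's inequality gives positive $\alpha, \beta$ with $\|\alpha\|_u, \|\beta\|_v \lesssim 1$ and
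$$\EE_t(A_1 A_1^*) \le \alpha^2, \qquad \EE_t(A_2^* A_2) \le \beta^2 \qquad (t \in \pi).$$
By \eqref{CS}, $\E_t x = (e_{00} \alpha) z_t (\beta B)$ with contractions $z_t \in \N$. Here $e_{00}\alpha$ is a row in $L_u$ and $\beta B$ is a column in $L_{p/\theta}$, since $1/v + 1/s = \theta/p$. Both have norm $\lesssim 1$. Absorbing the partial isometries of their polar decompositions into $z_t$ gives the required factorization in $\M$.

iii) The column $(d_t x)_{t \in \pi}$ is the column of martingale differences of $A$, multiplied on the right by $B$. Hence $\|x\|_{H_p^c(\pi)} \le \|A\|_{H_w^c} \|B\|_s \lesssim 1$ by the H\"older and Burkholder--Gundy inequalities. \fin

\subsection{Algebraic atoms}

Fix $\sigma \in \Sigma$. From now on, rows $a$ and columns $b$ are indexed by $\sigma \times \mathbb{N}$, so that $a_r$ is itself a row and $b_r$ a column for $r \in \sigma$. Single operators are regarded as rows or columns by adding zeros. Define
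$$\Phi_\sigma(a,b) = \sum_{r \in \sigma} (a_r - \E_r a_r) \E_r(b_r), \qquad \Psi_\sigma(a,b) = \sum_{r \in \sigma} d_r(a_r b_r),$$
and $T_\sigma = \Phi_\sigma + \Psi_\sigma$.

\begin{lemma} \label{atoms}
If $1 \le p < 2$ and $1/p = 1/w+1/s$ with $w,s \ge 2$, then
$$[\Phi_\sigma(a,b)]_{w,\sigma} + [\Psi_\sigma(a,b)]_{w,\sigma} \lesssim \|a\|_w \|b\|_s.$$
\end{lemma}

\dem Note that $w,s<\infty$. For $t \in \sigma$ we have
\begin{align*}
\E_t \Phi_\sigma(a,b) & = \sum_{r \le t} \E_t(a_r - \E_r a_r) \E_r(b_r), \\
\E_t \Psi_\sigma(a,b) & = \sum_{r \le t} \E_r(a_r b_r) - \sum_{0<r \le t} \E_{r^-}(a_r b_r).
\end{align*}
The first line has the form \eqref{rep}, and Stein's inequality bounds its factors. In the second line, \eqref{CS} gives $\E_r(a_r b_r) = a_r' b_r'$, where $a_r' = \E_r(a_r a_r^*)^{1/2} \gamma_r$ and $b_r' = \E_r(b_r^* b_r)^{1/2}$. Since $a_r' = \E_t a_r'$ for $r \le t$, the first sum has the form \eqref{rep}. The dual Doob inequality gives $\|a'\|_w \lesssim \|a\|_w$ and $\|b'\|_s \lesssim \|b\|_s$. Do the same with $\E_{r^-}$ and concatenate the two representations. \fin

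The next lemma is the algebraic Davis decomposition of \cite{JP}. The proof combines the weights of \cite[Section 3]{RWX}, a trace inequality from \cite{BCPY} and a summation by parts as in \cite{CRX}.

\begin{lemma} \label{davis}
Let $1 \le p < 2$ and $1/p = 1/2 + 1/q$. Every $x \in L_p(\M)$ can be written as $x = T_\sigma(a,b)$ with $\|a\|_2 \|b\|_q \le 2 \|x\|_{H_p^c(\sigma)}$.
\end{lemma}

\dem Assume $x \neq 0$ and let $\varepsilon>0$. With all indices in $\sigma$, put
$$S_t = \Big( \varepsilon^2 + \sum_{r \le t} |d_r x|^2 \Big)^{\frac12}, \qquad W_t = S_t^{2-p}, \qquad b_t = (W_t - W_{t^-})^{\frac12},$$
with the conventions $S_{0^-} = \varepsilon$ and $W_{0^-}=0$. The $W_t$ increase by operator monotonicity. We have $\sum_{r \le t} b_r^2 = W_t$, and so $\|b\|_q = \|S_1\|_p^{1-p/2}$. For $r \le t$ define
$$y_{tr} = d_t(x) W_t^{-1} b_r \quad \mbox{and then} \quad a_r = y_{rr} + \sum_{t>r} d_t(y_{tr}).$$
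Let $X_t = \|S_{t^-} W_t^{-1/2}\|_2^2$. The inequalities of H\"older and Young give
$$\tau(S_{t^-}^p) \le X_t^{\frac p2} \tau(S_t^p)^{1-\frac p2} \le \tfrac p2 X_t + \big( 1 - \tfrac p2 \big) \tau(S_t^p).$$
Therefore
$$\sum_{r \le t} \|y_{tr}\|_2^2 = \|d_t(x) W_t^{-\frac12}\|_2^2 = \tau(S_t^p) - X_t \le \tfrac2p \, \tau(S_t^p - S_{t^-}^p).$$
The terms of each $a_r$ are orthogonal in $L_2$, so summing over $t$ yields $\|a\|_2^2 \le 2 \|S_1\|_p^p$. Thus $\|a\|_2 \|b\|_q \le \sqrt2 \|S_1\|_p$, which gives the estimate for small $\varepsilon$. Finally $\E_r a_r = y_{rr}$, $\E_r b_r = b_r$ and $\sum_{r \le t} y_{tr} b_r = d_t x$. Hence
$$T_\sigma(a,b) = \sum_{r<t} d_t(y_{tr}) b_r + \sum_r d_r(y_{rr} b_r) = \sum_t d_t \Big( \sum_{r \le t} y_{tr} b_r \Big) = x,$$
as required. \fin

\noindent \textbf{Proof of Theorem A.} By Lemma \ref{control}, it suffices to prove $[x]_2 \lesssim \|x\|_{\H_p^c}$. For $p=2$, take $a_1 = x$, $b_1 = \1$ and $t_1=0$ in \eqref{rep}. For $p<2$ and $x \in \M$, Lemmas \ref{closed}, \ref{atoms} and \ref{davis} give
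$$[x]_2 \le \lim_{\sigma,\U} \, [x]_{2,\sigma} \lesssim \lim_{\sigma,\U} \|x\|_{H_p^c(\sigma)} = \|x\|_{\H_p^c}.$$
This extends to $\H_p^c(\M)$ because each $[\,\cdot\,]_{2,\pi}$ is continuous on $L_p(\M)$. \fin

\section{{\bf Proof of Theorem B}} \label{secB}

Fix $p,w,s$ as in Theorem B. We first recall the spaces of \cite[Section 2]{HJP2}. Consider $L_s$-bounded families $b = (b^\sigma)_{\sigma \in \Sigma}$ of columns, with $b^\sigma$ indexed by $\sigma \times \mathbb{N}$. Put $\|b\|_s = \lim_{\sigma,\U} \|b^\sigma\|_s$. This seminorm is complete, since the associated normed space is an ultraproduct of Banach spaces. Call $b$ \emph{regular} if it is a $\|\cdot\|_s$-limit of families, each bounded in some $L_q$ with $q>s$. These are the families representing the space $X_s(\M)$ of \cite[(1.1) and Remark 1.1]{HJP2}. The truncations $b^{[n]} = (b^\sigma \chi_{[0,n]}(|b^\sigma|))_\sigma$ satisfy
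\begin{equation} \label{cheb}
\|b - b^{[n]}\|_{q_1}^{q_1} \le n^{q_1-q_2} \|b\|_{q_2}^{q_2} \qquad (q_1<q_2<\infty).
\end{equation}
So the regular families are exactly the limits of $L_\infty$-bounded ones. The same applies to families of rows in $L_w$.

For bounded families $a$ in $L_w$ and $b$ in $L_s$, let $\Phi(a,b)$ and $\Psi(a,b)$ be the weak $L_p$-limits along $\U$ of $\Phi_\sigma(a^\sigma,b^\sigma)$ and $\Psi_\sigma(a^\sigma,b^\sigma)$. By Lemmas \ref{closed} and \ref{atoms} these limits exist, and
\begin{equation} \label{key}
[\Phi(a,b)]_w + [\Psi(a,b)]_w \lesssim \|a\|_w \|b\|_s.
\end{equation}
The spaces $\widehat{h}_{pw}^c(\M)$ and $\widehat{h}_{pw}^{1_c}(\M)$ consist of the $x \in L_p(\M)$ for which, respectively,
\begin{align*}
\|x\|_{\widehat{h}_{pw}^c} & = \inf \big\{ \|a\|_w \|b\|_s : x = \Phi(a,b), \ a,b \mbox{ regular}, \ \E_t a_t^\sigma = 0, \ \E_t b_t^\sigma = b_t^\sigma \big\}, \\
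\|x\|_{\widehat{h}_{pw}^{1_c}} & = \inf \big\{ \|a\|_w \|b\|_s : x = \Psi(a,b), \ a,b \mbox{ regular} \big\}
\end{align*}
are finite. Under the constraints in the first line, $\Phi_\sigma(a^\sigma,b^\sigma)$ is just $\sum_t a_t^\sigma b_t^\sigma$. The space $\widehat{\H}_{pw}^c(\M)$ is their sum, with the usual sum norm. By \eqref{key},
\begin{equation} \label{hat}
\|x\|_p \le [x]_w \lesssim \|x\|_{\widehat{\H}_{pw}^c}.
\end{equation}

\begin{remark}
\emph{Omitting the auxiliary index in $\mathbb{N}$ gives the same spaces. If $b_t^\sigma = \zeta_t^\sigma |b_t^\sigma|$ is the polar decomposition, replace $(a_t^\sigma, b_t^\sigma)$ by $(a_t^\sigma \zeta_t^\sigma, \zeta_t^{\sigma*} b_t^\sigma)$. This preserves products and constraints. It is contractive in every $L_q$, so it also preserves regularity.}
\end{remark}

\subsection{Proof of Theorem Bi}

We need the maps $\Phi_\sigma$ and $\Psi_\sigma$ in a wider range of exponents.

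\begin{lemma} \label{bilinear}
Let $1<u,v<\infty$ and $1/q = 1/u + 1/v$, with $1<q\le2$. Then
$$\|\Phi_\sigma(a,b)\|_q + \|\Psi_\sigma(a,b)\|_q \lesssim \|a\|_u \|b\|_v.$$
\end{lemma}

\dem For $\Phi_\sigma$, use the H\"older and Stein inequalities. One of $u,v$ exceeds $2$ and $\Psi_\sigma(a,b)^* = \Psi_\sigma(b^*,a^*)$, so for $\Psi_\sigma$ we may assume $u>2$. The column $(a_t b_t)_{t \in \sigma}$ equals $\mathrm{diag}(a_t) \, b$. The Burkholder--Gundy, Stein and H\"older inequalities give
$$\|\Psi_\sigma(a,b)\|_q \lesssim \|\mathrm{diag}(a_t) \, b\|_q \le \Big( \sum_t \|a_t\|_u^u \Big)^{\frac1u} \|b\|_v \le \|a\|_u \|b\|_v.$$
The last step is the superadditivity of $f \mapsto \tau(f^{u/2})$ on positive operators \cite{FK}. \fin

Next we show that regularity is no restriction. The proof uses a splitting of Kadec--Pe{\l}czy\'nski type, compare \cite{RX}.

\begin{lemma} \label{regular}
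All bounded families $a$ in $L_w$ and $b$ in $L_s$ satisfy
$$\|\Phi(a,b)\|_{\widehat{h}_{pw}^c} + \|\Psi(a,b)\|_{\widehat{h}_{pw}^{1_c}} \lesssim \|a\|_w \|b\|_s.$$
\end{lemma}

\dem For $m>n$ we have $\|b^{[m]} - b^{[n]}\|_s^s = \|b^{[m]}\|_s^s - \|b^{[n]}\|_s^s$. So the truncations form a Cauchy sequence, whose limit $\widetilde{b}$ is regular with $\|\widetilde{b}\|_s \le \|b\|_s$. By \eqref{cheb} and $\tau(\1)=1$, we have $\|b - \widetilde{b}\|_v = 0$ for $1<v<s$. Construct $\widetilde{a}$ in the same way. Since $p>1$, we can apply Lemma \ref{bilinear} with some $u<w$ and $v<s$. It shows that
$$\Phi(a,b) = \Phi(\widetilde{a},\widetilde{b}) \quad \mbox{and} \quad \Psi(a,b) = \Psi(\widetilde{a},\widetilde{b}).$$
This settles $\Psi$. To meet the constraints for $\Phi$, replace $\widetilde{a}_t^\sigma$ by $\widetilde{a}_t^\sigma - \E_t \widetilde{a}_t^\sigma$ and $\widetilde{b}_t^\sigma$ by $\E_t \widetilde{b}_t^\sigma$. This leaves $\Phi$ unchanged. By Stein's inequality these maps are bounded in every $L_q$ with $1<q<\infty$, so they also preserve regularity. \fin

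It remains to decompose $x$ on a fixed partition. The following lemma is essentially \cite[Theorem Bi]{HJP1}, and the strategy of duality and extrapolation in $w$ is taken from that paper.

\begin{lemma} \label{split}
Given $\sigma \in \Sigma$, every $x \in L_p(\M)$ can be written as
$$x = T_\sigma(a,b) + T_\sigma(a',b')^* \quad \mbox{with} \quad \|a\|_w \|b\|_s + \|a'\|_w \|b'\|_s \lesssim \|x\|_p.$$
\end{lemma}

\dem Let $\nu(x)$ be the infimum of $\|a\|_w \|b\|_s + \|a'\|_w \|b'\|_s$ over such decompositions. As in Lemma \ref{closed}, concatenation shows that $\nu$ is a seminorm, and factorizing each $d_t x$ over $\M_t$ shows that $\nu(x) \le 2|\sigma| \|x\|_p$. By the Hahn--Banach theorem, it suffices to prove $\|\varphi\| \lesssim 1$ for all $\varphi \in L_p(\M)^*$ with $|\varphi| \le \nu$.

Let $1/p = 1/2+1/q$ and $w_0 = (p+2)/2$. Define $0<\eta<1$ by $1/2 = (1-\eta)/w + \eta/w_0$. We claim that
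\begin{equation} \label{three}
|\varphi(T_\sigma(a,b))| \lesssim \|\varphi\|^\eta \quad \mbox{whenever} \quad \|a\|_2, \|b\|_q \le 1.
\end{equation}
Take polar decompositions $a = |a^*| \xi$ and $b = \zeta |b|$. By Lemma \ref{bilinear} and approximation, we may assume that $|a^*|$ and $|b|$ are bounded with finite spectrum. With powers taken on the supports, the function
$$F(z) = \varphi \Big( T_\sigma \big( |a^*|^{2z} \xi, \, \zeta |b|^{q(\frac1p - z)} \big) \Big)$$
is entire and bounded on vertical strips. If $\mathrm{Re}\, z = 1/u$ with $p<u<\infty$, the two arguments of $T_\sigma$ lie in the unit balls of $L_u$ and $L_v$, where $1/u+1/v = 1/p$. Thus $|F| \le 1$ on $\mathrm{Re}\, z = 1/w$ because $|\varphi| \le \nu$. Also $|F| \lesssim \|\varphi\|$ on $\mathrm{Re}\, z = 1/w_0$ by Lemma \ref{bilinear}. The three lines lemma at $z=1/2$ gives \eqref{three}.

By Lemma \ref{davis}, it follows that $|\varphi(y)| \lesssim \|\varphi\|^\eta \|y\|_{H_p^c(\sigma)}$. Since $\nu(y^*) = \nu(y)$, the same bound holds for the functional $y \mapsto \overline{\varphi(y^*)}$. The Burkholder--Gundy inequality now yields $\|\varphi\| \lesssim \|\varphi\|^\eta$, and so $\|\varphi\| \lesssim 1$. \fin

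\noindent \textbf{Proof of Theorem Bi.} One inclusion is \eqref{hat}. For the other, let $\|x\|_p=1$. Apply Lemma \ref{split} to each $\sigma$, and scale so that all four factors have norm $\lesssim 1$. Weak limits along $\U$ give $x = x_c + x_r$, where
$$x_c = \Phi(a,b) + \Psi(a,b) \quad \mbox{and} \quad x_r^* = \Phi(a',b') + \Psi(a',b').$$
By Lemma \ref{regular}, $\|x_c\|_{\widehat{\H}_{pw}^c} + \|x_r\|_{\widehat{\H}_{pw}^r} \lesssim 1$. \fin

\subsection{Proof of Theorem Bii}

Combine \eqref{hat} with Lemma \ref{control} ii) for $\theta=1$. Applying the resulting estimate to the elements $x_c$ and $x_r^*$ above gives the last assertion. \fin

\subsection{Proof of Theorem Biii}

Put $N(x) = \sup_{\pi \in \Sigma} \|x\|_{H_p^c(\pi)}$, so that $\|x\|_p \lesssim N(x) \le \|x\|_2$. Let $x$ be $\Phi(a,b)$ or $\Psi(a,b)$, with $a,b$ regular. Replace $a$ and $b$ by $L_\infty$-bounded families converging to them, and call the resulting elements $x_n$. By bilinearity, \eqref{key} and Lemma \ref{control} iii), we have $N(x-x_n) \to 0$. Lemma \ref{bilinear} with $u=v=4$ shows that $x_n \in L_2(\M)$. Hence there are $y_n \in \M$ with $N(x-y_n) \to 0$. The sequence $(y_n)$ is Cauchy in $\H_p^c(\M)$ and converges to $x$ in $L_p(\M)$. Therefore $x \in \H_p^c(\M)$ and
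$$\|x\|_{\H_p^c} \le N(x) \lesssim [x]_w \lesssim \|a\|_w \|b\|_s.$$
Taking infima completes the proof. \fin

\begin{remark}
\emph{Each $\E_t$ is contractive on $\H_p^c(\M)$, as one sees from partitions containing $t$. If $\bigcup_{t<1} \M_t$ is weak-$*$ dense, then $\E_t y \to y$ in $L_2(\M)$ as $t \to 1$ for all $y \in \M$. By density, $v_t b \to x_c$ in $\H_p^c(\M)$, and likewise $a u_t \to x_r$ in $\H_p^r(\M)$, with the notation of Theorem Bii.}
\end{remark}

\end{document}
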